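\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=1.2in]{geometry}

\title{The Effect of Symmetry-preserving Operations on\\ Hamiltonicity and Minimum Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark*}{Remark}
\newcommand{\Ham}{\operatorname{Ham}}

\begin{document}
\maketitle

\section*{Abstract}
Local symmetry-preserving operations (lsp-operations) and their chiral relatives (lopsp-operations) place Dual, Truncation, Ambo, Snub and the Goldberg--Coxeter operations in one framework. Van den Camp determined which of them preserve 3-connectivity, and proposed hamiltonicity and the minimum genus as the next invariants to study. We treat both. We prove that a class of polyhedra has the form $\{G \mid O(G)\text{ is hamiltonian}\}$, for an lsp-operation $O$ that preserves polyhedra, if and only if it is definable in existential monadic second-order logic. As a consequence it is undecidable whether an operation preserves hamiltonicity, even if all its results are cubic. For the minimum genus there are simple criteria. We characterise the operations that preserve it for polyhedral embeddings, and those that turn every polyhedral embedding into a minimum genus embedding.

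\section{Introduction}

Operations such as \emph{Dual}, \emph{Truncation} and \emph{Ambo} are among the oldest ways to make new polyhedra from given ones. Whether such an operation preserves hamiltonicity is a natural question, and it is on Malkevitch's list of questions about transformations of plane graphs \cite{malkevitch}. It can be asked for all operations at once since Brinkmann, Goetschalckx and Schein \cite{bgs} defined lsp-operations, which preserve all symmetries, and the larger class of lopsp-operations, which preserve the orientation-preserving ones. The general theory now covers polyhedrality \cite{bv}, generation \cite{vm} and the creation of new symmetries \cite{bbv}. Van den Camp \cite{vdc} proved that an operation that preserves polyhedra also preserves 3-connectivity of all simple embedded graphs, unless it is \emph{edge-breaking}, a condition on two special vertices of the operation. That article ends by proposing the same study for hamiltonicity and for the minimum genus.

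We carry out both studies. For an operation $O$, let $\Ham(O)$ be the class of polyhedra $G$ for which $O(G)$ is hamiltonian. Our main result, Theorem~\ref{thm:main}, determines all classes that arise in this way from lsp-operations that preserve polyhedra. They are the classes defined by a statement of the form `the vertices, edges and faces can be labelled with finitely many labels so that a given first-order condition holds'. This logic is also known as monadic NP \cite{fagin}. For example, there is an operation whose result is hamiltonian exactly if $G$ is 3-colourable, and one whose result is hamiltonian for every polyhedron except the dodecahedron. It follows that no criterion like that of \cite{vdc} exists for hamiltonicity:

\begin{theorem*}
No algorithm decides whether a given lsp-operation maps all hamiltonian polyhedra to hamiltonian polyhedra. This remains true for operations that map every polyhedron to a cubic polyhedron.
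\end{theorem*}

The minimum genus behaves very differently. Brinkmann, Tucker and Van Cleemput \cite{btv} describe cubic graphs with polyhedral embeddings that are not of minimum genus. Their duals are triangulations, so Dual does not preserve minimum genus. In Theorem~\ref{thm:genus} we find all operations that fail in this way. They are exactly the conjugates by Dual of the edge-breaking operations. We also find all operations, among them Chamfer, Capra and Gyro, whose results are always minimum genus embeddings.

The closest earlier work on hamiltonicity comes from complexity theory. Garey, Johnson and Tarjan \cite{gjt} proved that the problem is NP-complete for cubic polyhedra, and we use their exclusive-or gadget and their way of crossing edges with it. Barbanchon and Grandjean \cite{bg} proved that planar hamiltonicity and planar satisfiability are equivalent in linear time. Such reductions may treat each part of their input differently, whereas an operation must put the same patch in every chamber. For rectangular pictures, Giammarresi, Restivo, Seibert and Thomas \cite{grst} showed that existential monadic logic is equivalent to tiling, and Reinhardt \cite{reinhardt} checked connectivity by tiles with a tree and a dual tree. We need an analogue for all polyhedra, in which degrees and face sizes are unbounded. For this we adapt the quantifier elimination of Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{dkt} and of Grohe and Kreutzer \cite{gk}, and show that its auxiliary data can be verified by tiles.

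Section~\ref{sec:def} contains the definitions. The technical work is done in Section~\ref{sec:prep}, and in Section~\ref{sec:main} the lemmas are combined into the main theorems.

\section{Definitions}\label{sec:def}

\subsection*{Embedded graphs}

An \emph{embedded graph} is a finite connected graph with a cellular embedding in a closed oriented surface. It is of \emph{minimum genus} if the graph embeds in no orientable surface of smaller genus. It is \emph{polyhedral} if it is simple, all faces are bounded by cycles, and two different faces meet in nothing, in one vertex or in one edge. The dual $G^*$ of a polyhedral embedding $G$ is polyhedral \cite{mohar}. A cubic embedded graph with at least four vertices is polyhedral if and only if its dual is simple. A \emph{polyhedron} is a polyhedral embedding in the sphere, that is, a simple 3-connected plane graph. Unless stated otherwise, a polyhedron is not distinguished from its mirror image.

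Let $G$ be polyhedral. Its vertices, edges and faces are its \emph{elements} of \emph{type} 0, 1 and 2. They are the vertices of the \emph{barycentric subdivision} $B_G$, a simple triangulation in which incident elements are adjacent. The faces of $B_G$ are the \emph{chambers}. They correspond to the triples of pairwise incident elements. An \emph{$i$-edge} is an edge with no end of type $i$. A chamber is \emph{positive} if the types $0,1,2$ appear in clockwise order, and \emph{negative} otherwise. The dual of $B_G$ is the \emph{chamber graph} $C_G$.

\subsection*{Operations}

\begin{definition}[\cite{bv}]
A \emph{lopsp-operation} is a 2-connected plane multigraph $O$ in which all faces are triangles, with a proper vertex colouring $t$ by \emph{types} $0,1,2$ and three \emph{special vertices} $v_0,v_1,v_2$. The types of $v_0$ and $v_2$ are not 1. Every vertex of type 1 has degree 4, except that $v_1$ has degree 2 if it is of type 1.
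\end{definition}

We describe the application of $O$ topologically. Let $\Sigma$ be the sphere made by gluing a positive and a negative triangle with corners $0,1,2$ along their boundaries. Let $\pi$ map the surface of $G$ to $\Sigma$ by sending every chamber onto the triangle of the same sign, respecting types. This is a covering that is branched only over the corners. Draw $O$ on $\Sigma$ with $v_i$ in corner $i$. Then $\pi^{-1}(O)$ is the barycentric subdivision of an embedded graph $O(G)$.

Two drawings differ by an orientation-preserving homeomorphism that fixes the three corners. It is isotopic to the identity relative to the corners, so it lifts, and $O(G)$ does not depend on the drawing. Drawing a path from $v_1$ through $v_0$ to $v_2$ along two sides of the triangles gives the description by double chamber patches in \cite{bv,vdc}.

The operation is an \emph{lsp-operation} if it can be drawn so that the common boundary of the triangles is a cycle of $O$ and the two halves are mirror images, including the types (see \cite{vm}). It is \emph{$c3$} if $O(G)$ is polyhedral for every polyhedral $G$. All classical operations are $c3$.

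\subsection*{Formulas, tests and tiles}

In a \emph{first-order formula} the variables range over the elements of a polyhedron. The atomic formulas express equality, incidence, the type of an element, and membership in given sets $X_1,\dots,X_k$ of elements. A formula is \emph{existential} if it has the form $\exists\bar y\,\theta$ with $\theta$ free of quantifiers.

\begin{definition}
A class $\mathcal P$ of polyhedra is \emph{definable} (in existential monadic second-order logic) if there is a first-order sentence $\varphi$ such that $G\in\mathcal P$ if and only if $G$ has sets of elements $X_1,\dots,X_k$ that satisfy $\varphi$.
\end{definition}

Definable classes are closed under finite unions and intersections. We may also allow sets of chambers among the $X_j$. Indeed, first choose proper 6-colourings of the vertices and of the faces of $G$. These distinguish the four chambers at an edge of $G$, so a set of chambers is described by 36 sets of edges. In turn, a set of vertices or edges of $B_G$ of one type is described by the set of chambers containing them.

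Instead of sets we often speak of a \emph{labelling} of the elements with labels from a fixed finite set. The type is always part of the label. A labelling is \emph{extended} by adding further components to the labels. To \emph{count up to $q$} means to record the minimum of a number and $q$.

\begin{definition}
A \emph{test} is a finite list of conditions on a labelling, each of one of two kinds.
\begin{itemize}
\item A \emph{local condition} restricts, at every vertex of $B_G$, the combination of its label and the numbers of its neighbours with each label, counted up to a fixed bound.
\item A \emph{uniqueness condition} specifies sets of elements $U\subseteq A$ by their labels, and demands that every component of the induced subgraph $B_G[A]$ contains exactly one vertex of $U$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{tile system} consists of a finite set of colours, each called \emph{open} or \emph{closed}, and two sets $T^+$ and $T^-$ of triples of colours. A \emph{tiling} of a polyhedron $G$ gives a sign to every chamber and a colour to every edge of $B_G$ such that:
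\begin{enumerate}[(1)]
\item Adjacent chambers have opposite signs.
\item The colours of the 0-, 1- and 2-edge of a chamber with sign $\varepsilon$ form a triple in $T^\varepsilon$.
\item The edges with an open colour are dual to a spanning tree of $C_G$.
\end{enumerate}
\end{definition}

\section{Preparatory results}\label{sec:prep}

We first show that $\Ham(O)$ is definable. The converse takes three steps: from a formula to a test, from a test to a tile system, and from a tile system to an operation. A hamiltonian cycle provides one global condition, which will be condition (3) of a tiling. A test contains many global conditions, and the second step uses Euler's formula to reduce them all to this one. The last subsection is about the genus and is independent of the others.

\subsection*{Pairings}

Let $K$ be a polyhedron, $r$ a vertex and $f$ a face containing $r$. A \emph{pairing} with \emph{root} $(r,f)$ is a bijection $\mu$ from the vertices and faces other than $r$ and $f$ to the edges, such that $x$ is always incident with $\mu(x)$. This is a discrete vector field in the sense of Forman \cite{forman}. Let $T_\mu$ be the set of edges paired with vertices.

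\begin{lemma}\label{lem:pairing}
For every pairing, $T_\mu$ is a spanning tree and $\mu(v)$ is the first edge of the path in $T_\mu$ from the vertex $v$ to $r$. For every root, every spanning tree arises in this way.
\end{lemma}
\begin{proof}
Suppose that $T_\mu$ contains a cycle $Z$. Then the edges of $Z$ are paired with all the vertices of $Z$. So $r\notin Z$, and $r$ and $f$ lie on the same side of $Z$. In the open disc on the other side, the vertices and faces are paired bijectively with the edges. By Euler's formula they outnumber the edges by one, a contradiction. So $T_\mu$ is a forest with $|V_K|-1$ edges, and hence a spanning tree. The claim about $\mu(v)$ follows by induction on the distance from $r$.

Conversely, the edges outside a spanning tree form a spanning tree of the dual. Direct the two trees towards $r$ and $f$, and pair each other vertex or face with its outgoing edge.
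\end{proof}

\begin{lemma}\label{lem:definable}
For every $c3$-lsp-operation $O$ the class $\Ham(O)$ is definable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pairing}, a polyhedron $K$ is hamiltonian if and only if it has a pairing $\mu$ and an edge $e$ such that every vertex lies on exactly two edges of $T_\mu\cup\{e\}$. A pairing is a set of edges of $B_K$, and all requirements on this set are first-order.

Now let $K=O(G)$, with $O$ drawn symmetrically. Every vertex or edge of $B_K$ is a copy of a unique vertex or edge $a$ in one half of $O$, and there is a smallest vertex, edge or chamber of $B_G$ containing it. So it is named by $a$ and at most three pairwise incident elements of $G$. Types, equality and incidence in $B_K$ can be read off from these names. A set of edges of $B_K$ is described by one set of edges or chambers of $B_G$ for each $a$. As there are finitely many $a$, the condition on $K$ translates into a definition of $\Ham(O)$.
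\end{proof}

\subsection*{From formulas to tests}

We use the following theorem of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{no}. For every $p$ there is an $N\ge p$ such that every planar graph has a vertex colouring with $N$ colours in which every connected subgraph with at most $p$ colours has a colour that occurs exactly once. One can take for $N$ a fixed polynomial in $p$ \cite{ps}. By induction, a path with at most $p$ colours then has fewer than $2^p$ vertices.

\begin{lemma}\label{lem:test}
From a first-order sentence $\varphi$ one can compute a test such that a labelled polyhedron satisfies $\varphi$ if and only if its labelling has an extension that passes the test.
\end{lemma}
\begin{proof}
Write $B=B_G$. As $B$ is connected, a uniqueness condition with $A=V_B$ \emph{selects} a single vertex, and a local condition can make a component of the label \emph{global}, that is, equal at all vertices.

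We prove by induction that for every formula $\varphi(\bar x)$ there are a test and an existential formula $\varphi'(\bar x)$ in the extended labels with two properties. Every labelling has an extension that passes the test, and in every such extension $\varphi$ and $\varphi'$ are equivalent. This is clear for atomic formulas, conjunctions and existential quantifiers, since we can use the labels of several tests side by side. It remains to negate an existential formula $\psi(\bar x)=\exists\bar y\,\theta(\bar x,\bar y)$. Let $p$ be the number of variables in $\bar x$ and $\bar y$ together.

\emph{Forests.} Add to every label one of $N$ colours. For each set $I$ of $p$ colours let $B_I$ be the subgraph induced by these colours, and give every vertex of $B_I$ a \emph{depth} $d_I(v)\in\{1,\dots,2^p\}$. We demand for each $j$ that every component of the subgraph of $B_I$ induced by the depths at least $j$ has exactly one vertex of depth $j$. We also demand that every vertex of depth $j>1$ has a neighbour in $B_I$ of depth $j-1$. These are uniqueness and local conditions. They are satisfied by the colouring above and the depths in a depth-first search forest of each $B_I$.

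Suppose that they hold. For $j\le d_I(v)$, the $j$-th ancestor of $v$ is the vertex of depth $j$ in the component of $v$ among the depths at least $j$. This defines a rooted forest $F_I$. Every neighbour of $v$ in $B_I$ of depth at most $d_I(v)$ is an ancestor of $v$. In particular, the parent and the children of $v$ are its neighbours in $B_I$ of depth $d_I(v)-1$ and $d_I(v)+1$.

\emph{Sorts.} The \emph{sort} of $v$ in $F_I$ is defined from the largest depth upwards. It consists of the old label of $v$, its depth, the depths of the ancestors adjacent to it, and the number of its children of each sort, counted up to $p$. There are finitely many sorts. We add them to the labels and verify them by local conditions.

We also add, as global labels, the numbers $n_I(s)$ of roots of $F_I$ of sort $s$, counted up to $p$. To verify $n_I(s)$ we select $p$ vertices. Local conditions demand that the first $n_I(s)$ of them are different roots of sort $s$ and, if $n_I(s)<p$, that no other vertex is such a root.

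\emph{Shapes.} For a tuple $\bar a$ in $B_I$, consider the subforest of $F_I$ formed by its entries and their ancestors. The \emph{shape} of $\bar a$ consists of the numbers $n_I(s)$ and the isomorphism class of this subforest, including the sorts and the positions of the entries. We claim that the shape determines whether $\psi(\bar a)$ holds in $B_I$.

Let $\bar a'$ be a tuple with the same shape, possibly in another graph, and let $\theta(\bar a,\bar b)$ hold in $B_I$. Extend the isomorphism between the two subforests to the entries of $\bar b$ and their ancestors, one vertex at a time and with parents before children. Suppose that the next vertex has sort $s$ and parent $w$, and that $j$ children of $w$ of sort $s$ have been mapped. Then $j+1\le p$, because the final domain is a union of at most $p$ paths that start at roots. The image of $w$ has the same sort as $w$, so it has at least $j+1$ children of sort $s$, and one of them is still free. Roots are treated in the same way using $n_I(s)$. The resulting injection preserves ancestors and sorts. It therefore preserves the old labels, adjacency and non-adjacency, and hence $\theta$. This proves the claim. The truth value for a shape can be computed in the graph whose forest has exactly the prescribed numbers of roots and children.

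There are finitely many shapes, and each is described by an existential formula that lists the ancestors and reads the global labels at some vertex. As $\theta$ involves only $p$ vertices, $\psi(\bar a)$ fails in $B$ if and only if for every $I$ either $\bar a$ is not contained in $B_I$, or it has a shape for which $\psi$ fails in $B_I$. This is a conjunction of disjunctions of existential formulas, so it is equivalent to an existential formula. The induction is complete.

Finally, let $\varphi$ be a sentence and $\varphi'=\exists\bar y\,\theta$. Select a vertex for each variable. Record the labels, equalities and adjacencies of the selected vertices in a global label. Local conditions verify this record at the selected vertices and demand that it satisfies $\theta$.
\end{proof}

\subsection*{From tests to tiles}

\begin{lemma}\label{lem:tiles}
From a test one can compute a tile system whose colours record labels for the two ends of an edge, such that the labellings recorded by the tilings of a polyhedron are exactly those that pass the test.
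\end{lemma}
\begin{proof}
Let $B=B_G$. The colour of an edge can record a bounded amount of data for each of its two chambers, which are told apart by their signs. So we may store bounded data in chambers, their corners and their edges, and impose any condition on two adjacent chambers. The label of a vertex of $B$ is stored in all corners at that vertex, and must agree in consecutive corners. The signs determine a direction of rotation around every vertex.

\emph{Step 1: a root.} Assign every open edge to one of its two chambers, and demand that no chamber receives two. This is possible, and by (3) exactly one chamber $f$ receives none. Let $r$ be its vertex of type 0.

\emph{Step 2: counting around a vertex.} For this we need a unique starting point in every rotation. By (3) and duality, the closed edges form a spanning tree $S$ of $B$. Give every closed edge a direction. A step from one corner at $v$ to the next is a \emph{gap} if it crosses a closed edge directed away from $v$, or if $v=r$ and the step leaves $f$. Store a number from $\{0,1,2,3\}$ in every corner. In a step that is not a gap, this number must stay the same if the edge is open and increase by one if it is closed.

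Every vertex lies on a closed edge. So every vertex has a gap, since otherwise its number would increase in a full turn. There are at most $|E_S|+1=|V_B|$ gaps in total, so every vertex has exactly one. Conversely, every 3-connected planar graph has a spanning tree of maximum degree at most 3, by a theorem of Barnette \cite{barnette}. If $S$ is such a tree, directed towards $r$, the numbers can be chosen as required.

Further counters that start at the gap can now count the edges at $v$ that carry any given data, up to any fixed bound, and can detect whether $v=r$. In particular all local conditions can be imposed.

\emph{Step 3: uniqueness.} Each uniqueness condition, with sets $U\subseteq A$, gets its own data. We store a pairing $\mu$ of the polyhedron $B$ with root $(r,f)$, and verify it by Step~2. Call an edge \emph{crossing} if exactly one of its ends is in $A$, and put
\[L=\{v\in A\mid v=r\text{ or }\mu(v)\text{ is crossing}\}.\]
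Our first aim is to force $L$ to meet every component of $B[A]$ exactly once.

A chamber has zero or two crossing edges, so the crossing edges are dual to disjoint cycles of $C_G$, which we call \emph{curves}. For a curve $c$, the ends in $A$ of the edges it crosses lie in one component of $B[A]$ and on one side of $c$. Let $D_c$ be the complex of all vertices, edges and chambers that lie completely on that side. An \emph{exit} of $c$ is an edge that is crossed by $c$ and paired with its end in $A$. An \emph{entry} of $c$ is a chamber on $c$ that is paired with an edge with both ends in $A$.

The complex $D_c$ is a deformation retract of a disc, so its Euler characteristic is 1. Pairs within $D_c$ cancel in the alternating sum. What remains is a vertex for each exit, an edge for each entry, and $r$ and $f$ if they belong to $D_c$. If $f$ belongs to $D_c$ then so does $r$. Hence
\begin{equation}\label{eq:index}
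\#\text{exits}-\#\text{entries}\quad
\begin{cases}=1&\text{if }r\notin D_c,\\ \le 0&\text{if }r\in D_c.\end{cases}
\end{equation}
We impose the condition
\begin{center}
$(*)$\quad no curve has both an exit and an entry.
\end{center}
This takes one bit that is constant along each curve and tells which of the two is allowed. By \eqref{eq:index} and $(*)$, a curve has one exit if $r\notin D_c$ and none otherwise.

Let $H$ be a component of $B[A]$. Its curves bound a region of the sphere that contains $H$ and no other vertices, and the complement of the region consists of one disc for each of these curves. So exactly one curve of $H$ has $r\notin D_c$ if $r\notin H$, and none has if $r\in H$. In both cases $H$ contains exactly one vertex of $L$.

Condition $(*)$ can be satisfied for every $A$. Choose $\mu$ so that $T_\mu$ contains a spanning tree of every component $H$. If $r\in H$, the curves of $H$ have no exit. Otherwise they have one exit altogether. By \eqref{eq:index} it belongs to the curve with $r\notin D_c$, and that curve has no entry.

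By Lemma~\ref{lem:pairing}, the edges $\mu(v)$ with $v\in A\setminus L$ now form a spanning tree of every component, directed towards its vertex in $L$. Store a number $s(v)\in\{0,1\}$ at every $v\in A$. Using Step~2, demand that $s(v)$ is the sum of the numbers of the children of $v$, plus one if $v\in U$, and that $s(v)=1$ for $v\in L$. This is possible if and only if every component contains exactly one vertex of $U$.
\end{proof}

\subsection*{From tiles to hamiltonian cycles}

A \emph{marked graph} is a cubic embedded graph with a perfect matching of \emph{marked} edges. A \emph{tour} is a hamiltonian cycle that contains all marked edges. It uses exactly one of the two unmarked edges at every vertex. The \emph{value} of an edge in a tour is 1 if the edge is used and 0 otherwise. A face is \emph{alternating} if marked and unmarked edges alternate on its boundary. In a polyhedral marked graph such a face has at least two marked edges. We use the three building blocks in Figure~\ref{fig:blocks}. The first two are from \cite{gjt}.

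\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62,m/.style={line width=2pt}]
\draw (0,0)--(5,0) (0,1)--(5,1);
\foreach \i in {1,...,4}{\draw[m] (\i,0)--(\i,1);
 \fill (\i,0) circle (0.12); \fill (\i,1) circle (0.12);}
\begin{scope}[xshift=6.5cm]
\draw[m] (0,0.5)--(1,0.5) (3,0.5)--(4,0.5);
\draw (1,0.5) to[bend left=50] (3,0.5);
\draw (1,0.5) to[bend right=50] (3,0.5);
\fill (1,0.5) circle (0.12); \fill (3,0.5) circle (0.12);
\end{scope}
\begin{scope}[xshift=12cm]
\foreach \i in {1,3,5}{\draw (\i,0) rectangle ({\i+1},1);}
\draw[m] (0,0)--(1,0) (2,0)--(3,0) (4,0)--(5,0) (6,0)--(7,0)
 (2,1)--(3,1) (4,1)--(5,1);
\draw[m] (1,1) to[bend left=40] (6,1);
\foreach \i in {1,...,6}{\fill (\i,0) circle (0.12); \fill (\i,1) circle (0.12);}
\node at (1.5,-0.5) {$g_1$};\node at (3.5,-0.5) {$g_2$};\node at (5.5,-0.5) {$g_3$};
\end{scope}
\end{tikzpicture}
\caption{A ladder, a digon and a selector of size 3. Marked edges are thick.}\label{fig:blocks}
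\end{figure}

\begin{itemize}
\item A \emph{ladder} between two unmarked edges $e,e'$ of a face is made by subdividing each with four vertices and joining these by four marked \emph{rungs} in the face. In a tour, the five segments of $e$ have the values $10101$ or $01010$, and so do those of $e'$. Equal patterns would close a 4-cycle. Different patterns give a path through all eight new vertices between the ends of one of the two edges. So the new tours correspond to the old tours that use exactly one of $e$ and $e'$. The first segment of $e$ has the value of $e$.

\item A \emph{digon} on a marked edge is made by dividing it into three segments and replacing the middle one by two parallel unmarked edges. The end segments are marked. Every old tour gives two new tours, one through each parallel edge.

\item A \emph{selector} of size $k\ge2$ on a marked edge is made by subdividing it with $a_1,\dots,a_{2k}$ and adding, on one side, a cycle $b_1\dots b_{2k}$ and the edges $a_ib_i$. The edges of the squares $a_{2i-1}a_{2i}b_{2i}b_{2i-1}$ are unmarked and the other new edges are marked. Let $g_i=a_{2i-1}a_{2i}$. A tour uses two opposite edges of each square. If it used all $g_i$, it would contain the cycle $b_1\dots b_{2k}$. If it omitted $g_i$ and $g_j$ with $i<j$ and none in between, it would contain the cycle $a_{2i}\dots a_{2j-1}b_{2j-1}\dots b_{2i}$. Omitting exactly one $g_i$ gives a path through all new vertices. So every old tour gives $k$ new tours, one for each choice of the omitted $g_i$.
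\end{itemize}

We only use these blocks in the following three \emph{moves} in an alternating face $\Phi$. Of the two edges of a digon, the \emph{near} edge is the one on $\Phi$ and the \emph{far} edge is the other.

\begin{description}
\item[Link.] Put digons on two marked edges of $\Phi$, and a ladder between the near edges. Every tour extends in two ways, and the far edges have opposite values.
\item[Copy.] For an unmarked edge $e$ and a marked edge $g$ of $\Phi$, put a digon on $g$ and a ladder between $e$ and the near edge. Every tour extends in one way, and the far edge has the value of $e$.
\item[Choice.] For different unmarked edges $e_1,\dots,e_k$ of $\Phi$ with $k\ge2$, put a selector on a marked edge of $\Phi$, with its cycle on the side away from $\Phi$. Put a ladder between $e_i$ and $g_i$ for each $i$, numbering the $e_i$ so that the ladders do not cross. A tour extends if and only if it uses exactly one $e_i$.
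\end{description}

The rungs cut $\Phi$ into alternating faces. An alternating face on the other side of a modified marked edge stays alternating and keeps all its unmarked edges.

\begin{lemma}\label{lem:moves}
A move turns a polyhedral marked graph into a polyhedral marked graph.
\end{lemma}
\begin{proof}
An \emph{insertion} subdivides two different edges of a face and joins the new vertices inside the face. In the dual it splits a vertex of a simple triangulation along two different edges, so the dual stays simple. Every move is a sequence of insertions. First insert the rungs, ending them directly on the marked edges that are to be modified. A digon is then completed by inserting its far edge. A selector is completed by inserting an edge from $a_1$ to $a_{2k}$, then the edges $a_ib_i$ for $1<i<2k$ with $b_i$ on that edge, and finally $b_1b_{2k}$.
\end{proof}

\begin{lemma}\label{lem:relation}
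Let $e_1,\dots,e_n$ be the unmarked edges of an alternating face $\Phi$ in a polyhedral marked graph, and let $R\subseteq\{0,1\}^n$. From $R$ one can compute a sequence of moves, all in a small neighbourhood of $\Phi$, such that a tour extends through these moves if and only if its values on $e_1,\dots,e_n$ form a vector in $R$.
\end{lemma}
\begin{proof}
Call the faces into which $\Phi$ has been cut by rungs the \emph{working faces}. Any two of them are joined by a sequence of working faces in which consecutive faces share a marked edge. This stays true after a move, because rungs are marked and a modified marked edge keeps its marked end segments. We maintain a set of Boolean variables, represented by different unmarked edges on working faces. At first these are $x_1,\dots,x_n$, represented by $e_1,\dots,e_n$. A representative that is subdivided is replaced by its first segment.

A Link in a working face creates a new, unconstrained variable, represented by the first segment of a near edge. We can also demand that exactly one variable of a given set of at least two is 1. Fix a working face $\Psi$. For each of these variables whose representative is not on $\Psi$, take a shortest sequence of working faces leading to $\Psi$ and apply Copy along it. The last far edge is the new representative. These moves do not cut $\Psi$ or change the representatives already on it. When all representatives are on $\Psi$, apply Choice.

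Now create variables $a,b,z,z'$ and a variable $y_u$ for every $u\in R$. Demand that exactly one variable is 1 in each of the sets
\[\{a,b\},\quad \{a,b,z,z'\},\quad \{z,z'\}\cup\{y_u\mid u\in R\},\quad \{z,x_j\}\cup\{y_u\mid u_j=0\}\quad(1\le j\le n).\]
The first two force $z=z'=0$. The third chooses one $u\in R$, and the others say that $x_j=u_j$ for all $j$.
\end{proof}

To remove the marks we use the \emph{Tutte fragment} \cite{tutte}, as in \cite{gjt}. It is a plane graph with three pendant edges, one of which is called compulsory. Joining the pendant edges in a new vertex gives a cubic polyhedron. Two pendant edges are connected by a path through all vertices of the fragment if and only if one of them is the compulsory edge.

\begin{lemma}\label{lem:operation}
From a tile system one can compute a $c3$-lsp-operation $O$ with only cubic results such that, for every polyhedron $G$, the graph $O(G)$ is hamiltonian if and only if $G$ has a tiling.
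\end{lemma}
\begin{proof}
Encode the colours $c$ by different words $w(c)\in\{0,1\}^m$ that all begin with 0. We describe the construction for any polyhedral embedding $G$. In statements about tours, $G$ is a polyhedron.

\emph{The tree.} Let $K_0$ be the dual of the barycentric subdivision of $B_G$. It is cubic and polyhedral. It has a hexagon inside every chamber, a square across every edge of $B_G$, and a face around every element. Mark the three edges of each hexagon that are not on a square. Then all faces except these squares are alternating. A 2-factor that contains the marked edges uses two opposite edges of every square. Call an edge of $B_G$ \emph{open} if the two edges that cross it are used. The 2-factor is the boundary of a regular neighbourhood of the spanning subgraph of $C_G$ that is dual to the open edges. On the sphere it is therefore a tour if and only if this subgraph is a tree.

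\emph{The words.} For an edge $e$ of $B_G$, let $h$ be the edge of its square that crosses $e$ closer to the end of smaller type. The two marked edges adjacent to $h$ are mirror images, and they lie with $h$ on an alternating face. Apply Link to them, symmetrically with respect to $e$. Do this $m$ times, always with the marked edges that are then adjacent to $h$. If two edges of a chamber use the same marked edge, they work at opposite ends of it, so their order does not matter. Let $K_1$ be the result.

The hexagon of a chamber $x$ has become an alternating face $\Phi_x$ in the interior of $x$. For each edge of $x$, the unmarked edges of $\Phi_x$ include one edge of a square and $m$ far edges, whose values form a word of length $m$. A tour of $K_1$ amounts to a spanning tree of $C_G$ together with, for every edge of $B_G$, an arbitrary word in one of its chambers and the complementary word in the other.

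\emph{The tiles.} Let $R$ be the set of value vectors on the unmarked edges of $\Phi_x$ for which there are a sign $\varepsilon$ and a triple $(c_0,c_1,c_2)\in T^\varepsilon$ such that for $i=0,1,2$:
\begin{itemize}
\item The word at the $i$-edge is $w(c_i)$ if $\varepsilon=+$, and its complement if $\varepsilon=-$.
\item The edge of the square at the $i$-edge has value 0 if and only if $c_i$ is open.
\end{itemize}
Apply Lemma~\ref{lem:relation} to $R$ in every chamber, so that adjacent chambers remain mirror images, and let $K_2$ be the result. The faces $\Phi_x$ are disjoint, so $K_2$ has a tour if and only if $K_1$ has a tour that satisfies $R$ in every chamber. In such a tour the first bits of the words determine the sign of a chamber. As the words on the two sides of an edge are complementary, the two signs are opposite and the two colours are equal. So these tours correspond exactly to the tilings of $G$.

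\emph{The operation.} Replace every vertex of $K_2$ by a Tutte fragment whose compulsory edge is the marked edge, again keeping adjacent chambers mirror images. A hamiltonian cycle of the resulting graph $K_3$ uses exactly two of the three edges leaving each fragment. So $K_3$ is hamiltonian if and only if $K_2$ has a tour. By Lemma~\ref{lem:moves}, $K_2$ is polyhedral. In the dual, each replacement glues a simple plane triangulation into a triangle, so $K_3$ is polyhedral as well.

The same construction can be carried out with the two triangles of $\Sigma$ as the chambers, where $K_0$ is a hexagonal prism. It gives a mirror-symmetric polyhedron $M$ with the three corners in different faces, and $K_3=\pi^{-1}(M)$ for every $G$. Let $O$ be $B_M$ with these three faces as its special vertices. Then $O$ is an lsp-operation with $O(G)=K_3$, so it is $c3$ and all its results are cubic.
\end{proof}

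\subsection*{Pinching operations}

If $t(v_0)=2$ then the vertices of $G$ become faces of $O(G)$, and if $t(v_2)=2$ then the faces of $G$ do. The genus will depend on whether such faces touch each other.

\begin{definition}
A lopsp-operation is \emph{vertex-pinching} if $t(v_0)=2$ and $v_0$ is adjacent to $v_1$. It is \emph{face-pinching} if $t(v_2)=2$ and $v_2$ is adjacent to $v_1$. It is \emph{angle-pinching} if $t(v_0)=t(v_2)=2$ and these two vertices have a common neighbour. It is \emph{pinching} if it has at least one of these three properties.
\end{definition}

Let $M_O$ be the subgraph of $O$ formed by the 2-edges. It is connected, each of its faces contains one vertex of type 2, and $\pi^{-1}(M_O)$ is a subdivision of $O(G)$.

\begin{lemma}\label{lem:disc}
Let $O$ be $c3$ and $i\in\{0,2\}$. If $t(v_i)=2$ and $v_i$ is not adjacent to $v_1$, then the face of $M_O$ containing $v_i$ is bounded by a cycle without special vertices.
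\end{lemma}
\begin{proof}
The boundary of the face runs through the neighbours of $v_i$. By \cite[Lemma~4]{vdc}, $v_0$ and $v_2$ are adjacent only in Dual and the identity, where both are adjacent to $v_1$. So no neighbour of $v_i$ is special. It remains to exclude a 2-cycle $c$ through $v_i$ and a neighbour $x$. Let $G$ be the tetrahedron.

If $v_1$ and $v_{2-i}$ are on the same side of $c$, the disc on the other side lifts homeomorphically. This gives a 2-cycle in the simple graph $B_{O(G)}$, which is impossible. Otherwise the side containing $v_1$ lifts to a disc $D$ that covers it twice and contains one copy of $v_1$. Its boundary is a 4-cycle $ux'wx''$, where $u$ and $w$ are different faces of $O(G)$ and $x'$ and $x''$ are copies of $x$. As $O(G)$ is polyhedral, $x'$ and $x''$ are the ends of a common edge $e$ of $u$ and $w$. So $e$ is the only vertex of $B_{O(G)}$ on one side of the 4-cycle. This side is $D$, since five copies of $v_1$ lie outside $D$. Hence $e$ is a copy of $v_1$ and is adjacent to $u$, a contradiction.
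\end{proof}

The 1-edges of $B_G$ form the embedded graph $\textit{Join}(G)$, and the 0- and 2-edges form $\textit{Ortho}(G)$. For polyhedral $G$ both are simple bipartite quadrangulations, so they are of minimum genus by Euler's formula.

\begin{lemma}\label{lem:minor}
Let $O$ be $c3$ and let $G$ be polyhedral. If $O$ is not pinching, then a subdivision of $O(G)$ has $\textit{Join}(G)$ or $\textit{Ortho}(G)$ as a minor. If $O$ is pinching but not vertex-pinching, then it has $G$ as a minor.
\end{lemma}
\begin{proof}
The closure of a face as in Lemma~\ref{lem:disc} is a disc, and its preimage consists of disjoint discs around the copies of $v_i$. Collapsing it to the point $v_i$ therefore replaces $\pi^{-1}(M_O)$ by a minor. If $t(v_0)=2$ we do this for $v_0$. In any case $v_0$ is now a vertex of a connected plane graph $M$ whose preimage is a minor of $\pi^{-1}(M_O)$.

Suppose that $O$ is not pinching. If $t(v_2)=2$, we collapse its face too. If there are two discs, they are disjoint because $O$ is not angle-pinching. Now $M$ contains a path from $v_0$ to $v_2$. Up to isotopy, this path is the side of the triangles between corners 0 and 2 if it avoids $v_1$, and the union of the other two sides if it contains $v_1$. Its preimage is thus a subdivision of $\textit{Join}(G)$ or of $\textit{Ortho}(G)$.

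Suppose that $O$ is pinching but not vertex-pinching. Then $t(v_2)=2$, so $v_2$ lies in a face of $M$. If $v_1$ is a vertex of $M$, the preimage of a path from $v_0$ to $v_1$ is a subdivision of $G$. Otherwise $v_1$ and $v_2$ lie in different faces. Contract a spanning tree of $M$ to $v_0$. In the preimage this contracts disjoint trees, one for each vertex of $G$. All remaining edges are loops at $v_0$, and one of them separates $v_1$ from $v_2$. Its preimage is $G$ with every edge doubled.
\end{proof}

For the converse we need a surface that can be cut up and reassembled with smaller genus. A \emph{zigzag} of an embedded graph is a closed walk that alternately takes the sharpest left and the sharpest right turn, considered up to reversal. Every angle belongs to exactly one zigzag.

\begin{lemma}\label{lem:flip}
There is an embedded graph $Y$ with the following properties.
\begin{enumerate}[(a)]
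\item If a graph $K$ is embedded in the surface of $Y$ and meets $Y$ precisely in one interior point of each edge, then $K$ embeds in an orientable surface of smaller genus.
\item In this surface, $Y$ is a subgraph of a simple triangulation, and also of $\textit{Join}(G)$ for a polyhedral embedding $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the tessellation of the hyperbolic plane by regular hexagons, eight at each vertex. It has girth 6, and both its vertices and its faces are properly 2-colourable. Its symmetry group is finitely generated and linear, and hence residually finite \cite{malcev}. So it has a normal subgroup of finite index that preserves the orientation and both colourings, and whose non-trivial elements move every vertex over a graph distance greater than 6. The quotient $Y'$ is a finite 8-regular embedded graph of girth 6 with hexagonal faces. It has more faces than vertices.

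Obtain $Y$ from $Y'$ by reversing the rotation at all vertices of one colour. This exchanges faces and zigzags, so $Y$ has more zigzags than vertices. Give every angle of $Y'$ the sum modulo 2 of the colours of its vertex and its face. This sum is constant along a zigzag and differs for the two zigzags through an edge. So the faces of $Y$ are properly 2-colourable.

(a) Remove a small disc around every vertex of $Y$ and cut along what remains of the edges. Glue every cut again with its direction reversed, matching the two copies of its point in $K$. Then $K$ is still embedded and the Euler characteristic of the bordered surface is unchanged. The new surface is orientable, as we can reverse the orientation of the pieces of one colour. A boundary component that passes an angle at $v$ and arrives at the edge $vw$ now continues at $w$, in the face on the other side of $vw$. So the boundary components correspond to the zigzags of $Y$. To close the surface we add more discs than we removed, and the genus decreases.

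(b) Every facial walk $w_1\dots w_{2k}$ of $Y$ has even length at least 6, and $w_i\neq w_{i+2}$. Add inside the face two cycles $u_1\dots u_{2k}$ and $u'_1\dots u'_{2k}$, the edges $w_iu_i$ and $u_iu'_i$, and a vertex adjacent to all $u'_{2i}$. The result is a simple bipartite quadrangulation $Q$ of minimum degree 3. Every 4-cycle of $Q$ bounds a face. There are none in $Y$, and the claim is clear for those on new vertices only. Any other 4-cycle contains exactly two edges $w_iu_i$ and $w_ju_j$, and $u_i$ and $u_j$ are adjacent because $w_i\ne w_{i+2}$.

Let $G$ have one colour class of $Q$ as its vertices and one diagonal of each face as its edges, so that $Q=\textit{Join}(G)$. The faces of $G$ are bounded by cycles because $Q$ is simple. Two vertices of $Q$ cannot have three common neighbours, since these would have degree 2. If they have two, they lie on exactly one common face. So $G$ is simple and two of its faces meet in at most a vertex or an edge. Finally, adding a vertex of degree 4 in every face of $Q$ gives a simple triangulation.
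\end{proof}

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{thm:main}
For a class $\mathcal P$ of polyhedra the following are equivalent:
\begin{enumerate}[(a)]
\item $\mathcal P=\Ham(O)$ for a $c3$-lsp-operation $O$.
\item $\mathcal P=\Ham(O)$ for a $c3$-lsp-operation $O$ with only cubic results.
\item $\mathcal P$ is definable in existential monadic second-order logic.
\end{enumerate}
An operation as in (b) can be computed from a sentence that defines $\mathcal P$.
\end{theorem}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{lem:definable}. Given (c), Lemma~\ref{lem:test} yields a test that can be passed exactly by the polyhedra in $\mathcal P$. Lemma~\ref{lem:tiles} turns it into a tile system that tiles exactly these polyhedra, and Lemma~\ref{lem:operation} gives the operation.
\end{proof}

\begin{remark*}\normalfont
The theorem also holds for lopsp-operations if we distinguish mirror images and allow the atomic formula `$(x,y,z)$ is a positive chamber'. In Lemma~\ref{lem:definable} we use double chamber patches and name each double chamber by its positive chamber. For the converse, replace the new relation by a quantified set $X$ that contains exactly one of any two adjacent chambers, and quantify three singletons that form a chamber in $X$. Let the tile system demand that this chamber has sign $+$. In Lemma~\ref{lem:operation} allow only $\varepsilon=+$ in positive chambers and only $\varepsilon=-$ in negative ones. This forces $X$ to be the set of positive chambers, and $B_M$ is a lopsp-operation.
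\end{remark*}

\begin{theorem}\label{thm:undecidable}
Each of the following properties of a $c3$-lsp-operation $O$ is undecidable:
\begin{enumerate}[(a)]
\item $O(G)$ is hamiltonian for every polyhedron $G$.
\item $O(G)$ is hamiltonian for every hamiltonian polyhedron $G$.
\item For every polyhedron $G$, the graph $O(G)$ is hamiltonian if and only if $G$ is.
\end{enumerate}
More precisely, from a Turing machine one can compute a $c3$-lsp-operation with only cubic results that has the property if and only if the machine does not halt.
\end{theorem}
\begin{proof}
Wang tiles are unit squares with coloured sides, which may be translated and must match along common sides. Berger \cite{berger} computes from a Turing machine a finite set $W$ of Wang tiles that tiles the plane if and only if the machine does not halt. By compactness, $W$ tiles the plane if and only if it tiles every $n\times n$ square.

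Call a polyhedron a \emph{grid} if it has a vertex $z$ such that the faces at $z$ are triangles, all other faces are quadrangles, four neighbours of $z$ have degree 3, and all remaining vertices other than $z$ have degree 4. This is a first-order property. The quadrangles of a grid form a disc. If they are made unit squares, the disc is flat and its boundary is straight except for four right angles, so it is a rectangle. Conversely, joining a new vertex to all boundary vertices of an $n\times n$ array of squares gives a grid $G_n$. It is hamiltonian: traverse the array row by row and close the cycle through the new vertex.

Let $\mathcal P_W$ consist of all polyhedra that are not grids, and all grids whose quadrangles can be identified with tiles of $W$ so that neighbouring quadrangles meet like matching translates. Such an identification is a labelling of the chambers with first-order constraints, so $\mathcal P_W$ is definable. It exists if and only if $W$ tiles the rectangle in one of its positions. If $W$ tiles the plane, then $\mathcal P_W$ contains all polyhedra. Otherwise it misses the hamiltonian polyhedron $G_n$ for some $n$.

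For (a) and (b), apply Theorem~\ref{thm:main} to $\mathcal P_W$. For (c), apply it to the intersection of $\mathcal P_W$ with the class of hamiltonian polyhedra, which is definable by Lemma~\ref{lem:definable} for the identity operation.
\end{proof}

\begin{corollary}
For $c3$-lsp-operations $O$ that do not preserve hamiltonicity of polyhedra, the size of a smallest counterexample is not bounded by any computable function of the size of $O$. If ZFC is consistent, there is a $c3$-lsp-operation that preserves hamiltonicity of polyhedra but for which this cannot be proved in ZFC.
\end{corollary}
\begin{proof}
A computable bound would decide property (b) by a finite search. A counterexample to (b) can be verified by a finite computation, so a consistent ZFC proves (b) only when it is true. If it proved (b) whenever it is true, we could decide (b) by searching for a proof and a counterexample at the same time.
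\end{proof}

We now turn to the minimum genus.

\begin{theorem}\label{thm:genus}
Let $O$ be a $c3$-lopsp-operation.
\begin{enumerate}[(a)]
\item $O(G)$ is of minimum genus for every polyhedral embedding $G$ if and only if $O$ is not pinching.
\item $O(G)$ is of minimum genus for every polyhedral embedding $G$ of minimum genus if and only if $O$ is not vertex-pinching.
\end{enumerate}
\end{theorem}
\begin{proof}
The graphs $G$, $O(G)$, $\textit{Join}(G)$ and $\textit{Ortho}(G)$ are embedded in the same surface. The minimum genus is not changed by subdivision and not increased by taking minors. So both conditions are sufficient by Lemma~\ref{lem:minor}.

Let $Y$ be as in Lemma~\ref{lem:flip}, and suppose that $O$ is vertex-pinching. Let $G$ be a simple triangulation containing $Y$. It is polyhedral, and of minimum genus by Euler's formula. Draw $O$ on $\Sigma$ with an edge $v_0v_1$ as a side of the triangles. The preimage of this side is $G$, and the side meets $M_O$ only in $v_1$. So $O(G)$ meets $Y$ precisely in the midpoints of its edges, and by Lemma~\ref{lem:flip}(a) it is not of minimum genus. This completes the proof of (b).

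If $O$ is face-pinching, the same argument works with an edge $v_2v_1$ and with the dual of the triangulation as $G$. Finally, let $O$ be angle-pinching but not vertex-pinching. Then $v_0$ and $v_2$ have a common neighbour $x\ne v_1$. Draw the path $v_0xv_2$ as a side of the triangles. Its preimage is $\textit{Join}(G)$, and it meets $M_O$ only in $x$. Choose a polyhedral $G$ such that $\textit{Join}(G)$ contains $Y$, and apply Lemma~\ref{lem:flip}(a) again.
\end{proof}

An operation is edge-breaking if $t(v_2)=0$ and $v_2$ is adjacent to $v_1$. By \cite[Theorem~3]{vdc}, a $c3$-operation preserves 3-connectivity of all simple embedded graphs if and only if it is not edge-breaking. Conjugation by Dual exchanges $v_0$ with $v_2$ and type 0 with type 2, so it exchanges edge-breaking and vertex-pinching operations. This links the two invariants.

\begin{corollary}
A $c3$-lopsp-operation $O$ preserves minimum genus of polyhedral embeddings if and only if the operation $G\mapsto O(G^*)^*$ preserves 3-connectivity of all simple embedded graphs.
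\end{corollary}

Table~\ref{tab:genus} applies Theorem~\ref{thm:genus} to some familiar operations.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Class of $O$ & Examples & $G$ of minimum genus & Any $G$\\
\hline
Vertex-pinching & Dual, Ambo, Leapfrog & No & No\\
Other pinching & Identity, Truncation, Snub & Yes & No\\
Not pinching & Join, Kis, Gyro, Chamfer, Capra & Yes & Yes\\
\hline
\end{tabular}
\caption{An entry tells whether $O(G)$ is of minimum genus for all polyhedral embeddings $G$ of the given kind. Each entry holds for every $c3$-operation in the class.}\label{tab:genus}
\end{table}

\section{Conclusion and extensions}

The two invariants proposed in \cite{vdc} lie at opposite extremes. Whether an operation preserves the minimum genus can be seen from the neighbourhoods of its special vertices, as for 3-connectivity. Hamiltonicity of the result can express every existential monadic property of the original polyhedron, and its preservation is undecidable.

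The operations in Theorem~\ref{thm:undecidable} are very large and their results have many non-trivial 3-edge-cuts. The theorem does not exclude a criterion for a restricted family, such as the Goldberg--Coxeter operations, or the operations whose results are cubic and cyclically 5-edge-connected. Theorem~\ref{thm:main} uses the topology of the sphere in both directions, and we do not know which classes arise when $G$ ranges over polyhedral embeddings of all genera.

\end{document}
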